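\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\C}{\mathbb C}
\newcommand{\vr}{\varrho}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Singularities of the continuity method]{On the finite time singularities of the La Nave--Tian continuity method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\omega_t=\omega_0-t\,\mathrm{Ric}(\omega_t)$ near a finite singular time $T$, for arbitrary initial K\"ahler metrics. When the solution contracts the exceptional divisor of a blow-up with smooth center, we prove that the singularity is of Type I and that the blow-up limit is unique. The limit is the product of a flat factor and a complete metric with prescribed Ricci form on $\mathbb C^k$ blown-up at one point. On K\"ahler surfaces we determine the type of every finite time singularity. It is Type I unless the surface collapses onto a curve along a fibration with a singular fiber. In that case even the scalar curvature violates the Type I bound, in contrast with the K\"ahler--Ricci flow.
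\end{abstract}
\maketitle

\section{Introduction}

The continuity method of La Nave and Tian (\cite{LT}, see also \cite{Ru}) deforms a K\"ahler metric $\omega_0$ on a compact $n$-dimensional manifold $X$ through the elliptic equations
\begin{equation}\label{CM}
\omega_t=\omega_0-t\,\ric(\omega_t).
\end{equation}
It was proposed as an alternative to the K\"ahler--Ricci flow in the analytic minimal model program. By \cite{LT}, a smooth solution exists up to the time
$$T=\sup\{t~|~[\omega_0]-tc_1(X)\text{ is a K\"ahler class}\},$$
where $c_1(X)$ denotes the class of the Ricci form. We always assume $T<\infty$. Diameter bounds and limits as $t\to T$ are studied in \cite{LTZ,FGS,ZZ}.

This paper concerns the curvature. The singularity is of \emph{Type I} if
$$\sup_{X\times[0,T)}(T-t)|Rm(\omega_t)|<\infty,$$
and of \emph{Type II} otherwise. For the K\"ahler--Ricci flow, the scalar curvature always satisfies the Type I bound (\cite{JS}), and on surfaces every finite time singularity is of Type I (\cite{CHM,CCHZ,XZ}). For \eqref{CM}, Wondo proved that the scalar curvature $R$ is always unbounded as $t\to T$, and he obtained rates under a symmetry assumption.

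\begin{theorem}[\cite{Wo}]
Let $X$ be $\cp^n$ blown-up at one point and let $\omega_0$ be $U(n)$-invariant. Then $R(\omega_t)\le C(T-t)^{-1}$. If the volume tends to zero, the singularity is of Type I. If the exceptional divisor is contracted, then $|Rm(\omega_t)|\le C(T-t)^{-2}$.
\end{theorem}

Thus the type of a divisorial contraction was left open even in the symmetric case. To our knowledge the following questions have not been answered.

\begin{question}\label{question}
When \eqref{CM} undoes a blow-up, is the singularity of Type I, and what is its blow-up limit? Is every finite time singularity on a surface of Type I? Does the Type I bound always hold for the scalar curvature?
\end{question}

We answer all three, with no symmetry or projectivity assumption. Let $L=\mathcal O_{\cp^{k-1}}(-1)$ be $\C^k$ blown-up at the origin, and let $\theta=\ddbar\log|z|^2$ be the Fubini--Study form. We identify forms on $\cp^{k-1}$ with their pull-backs to $L$.

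\begin{theorem}\label{main}
Let $\pi:X\to Y$ be the blow-up of a compact K\"ahler manifold along a closed complex submanifold $Z$ of pure codimension $k\ge2$, with exceptional divisor $E$. Let $\omega_0$ be any K\"ahler metric on $X$ such that $[\omega_0]-Tc_1(X)$ is the pull-back of a K\"ahler class on $Y$. Set $s=(k-1)(T-t)$.
\begin{enumerate}
\item The singularity is of Type I. More precisely, for $t$ close to $T$,
$$C^{-1}\le (T-t)\sup_X|Rm(\omega_t)|\le C.$$
\item Let $p\in E$, and let $\alpha$ be the restriction of $T^{-1}\omega_0$ to the fiber $\pi^{-1}(\pi(p))\cong\cp^{k-1}$. As $t\to T$, the pointed K\"ahler manifolds $(X,s^{-1}\omega_t,p)$ converge in the smooth Cheeger--Gromov sense to the product of flat $\C^{n-k}$ and $(L,\omega_\alpha)$. Up to dilations $z\mapsto cz$, the metric $\omega_\alpha$ is the only K\"ahler metric on $L$ which satisfies
$$\ric(\omega_\alpha)=\alpha,\qquad [\omega_\alpha|_{\cp^{k-1}}]=[\theta],$$
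and is uniformly equivalent to the complete metric $\hat\omega_1$ of \eqref{model} with $m=0$.
\end{enumerate}
\end{theorem}

In particular the limit retains the restriction of the initial metric to the contracted fiber. For the flow with $U(n)$ symmetry, the corresponding limit is always the soliton of Feldman, Ilmanen and Knopf (\cite{FIK,GS}).

\begin{theorem}\label{surfaces}
Let $X$ be a compact K\"ahler surface and suppose $T<\infty$. The singularity of \eqref{CM} is of Type II if and only if $[\omega_0]-Tc_1(X)$ is the pull-back of a K\"ahler class under a fibration $\pi:X\to Y$ onto a curve, with connected fibers, at least one of which is singular. In that case, for each smooth point $q$ of a singular fiber there is $c_q>0$ such that
$$R(\omega_t)(q)\ge c_q\,\frac{|\log(T-t)|}{T-t}\qquad\text{for $t$ close to }T.$$
\end{theorem}

The Type II case occurs, for instance, on $\cp^1\times\cp^1$ blown-up at one point, with $[\omega_0]$ the sum of $c_1(X)$ and the class of a fiber. We do not prove a matching upper bound in this case, and we do not treat contractions onto singular spaces.

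The main difficulty in Theorem \ref{main} is that the metric at time $T$ has a family of cone singularities along $Z$. The usual second order estimate would require scale-invariant control of the potential, which is not available a priori. We proceed in three steps.
\begin{enumerate}
\item We obtain the second order estimate at time $T$ by integrating the Aubin--Yau inequality against the heat kernel based at a maximum point. The heat kernel spreads away from $Z$, and this forces a large maximum to be exceeded elsewhere.
\item We pass to $t<T$ with a barrier that determines the potential up to $O(T-t)$.
\item We classify the possible limits. As in \cite{GS}, the projection to projective space and the holomorphic vector field along its fibers are used to recognize the limit.
\end{enumerate}
Conical asymptotics for Calabi--Yau metrics at isolated singularities were obtained by Hein and Sun \cite{HS} by a different method.

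Section \ref{prelim} contains standard estimates and the model metrics. Section \ref{apriori} carries out the first two steps and Section \ref{limit} the third. The two theorems are proved in Sections \ref{proofmain} and \ref{proofsurf}.

\medskip
We write $\Delta=\tr_\omega\ddbar$ and $R=\tr_\omega\ric(\omega)$ for the metric $\omega$ under consideration. Positive constants $c,C$ may change from line to line and never depend on $t$ or on the parameter $\epsilon$ below. For functions or forms, $A\approx B$ means $cB\le A\le CB$.

\section{Preliminaries}\label{prelim}

\subsection{Standard estimates}
Let $\omega$ be a K\"ahler metric. Let $\gamma$ be the pull-back, under a holomorphic map, of a K\"ahler metric with bisectional curvature at most $A_3$. If $\ric(\omega)\ge-A_1\omega-A_2\gamma$ and $A_i\ge0$, then the Chern--Lu inequality (\cite{Y2}) holds wherever $\gamma\neq0$:
\begin{equation}\label{CL}
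\Delta\log\tr_\omega\gamma\ge-A_1-C(n)(A_2+A_3)\,\tr_\omega\gamma.
\end{equation}
For a fixed K\"ahler metric $\chi$ on a compact manifold, the Aubin--Yau inequality (\cite{Y1}) reads
\begin{equation}\label{AY}
\Delta\log\tr_\chi\omega\ge-\frac{\tr_\chi\ric(\omega)}{\tr_\chi\omega}-C\,\tr_\omega\chi .
\end{equation}
For a nowhere vanishing holomorphic vector field $V$, the Bochner formula gives
\begin{equation}\label{VF}
\Delta\log|V|^2\ge-\ric(V,\bar V)/|V|^2 .
\end{equation}

We also use the following special case of the diameter estimate of Guo, Phong, Song and Sturm.

\begin{theorem}[\cite{GPSS}]\label{diam}
Let $(M^n,\omega_M)$ be a compact K\"ahler manifold, $p>1$ and $A>0$. Let $\omega$ be a K\"ahler metric with $[\omega]\cdot[\omega_M]^{n-1}\le A$, whose density $f=\omega^n/([\omega]^n\omega_M^n)$ satisfies $f\ge A^{-1}$ and $\|f\|_{L^p(\omega_M^n)}\le A$. Then $\mathrm{diam}(M,\omega)\le C(M,\omega_M,p,A)$.
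\end{theorem}

\begin{lemma}\label{local}
Consider K\"ahler metrics $\omega$ on the unit ball of $\C^n$ which are uniformly equivalent to the Euclidean metric. Suppose $\ric(\omega)=\beta-\lambda\omega$, where the constants $\lambda$ are bounded and the forms $\beta$ are bounded in every $C^l$. Then the metrics $\omega$ are bounded in every $C^l$ on the ball of radius $1/2$.
\end{lemma}
\begin{proof}
On a slightly smaller ball, write $\omega=\ddbar u$ with $u$ bounded and $\beta=\ddbar b$ with $b$ bounded in every $C^l$. The function $\log\det u_{i\bar j}-\lambda u+b$ is bounded and pluriharmonic. Since $u$ has bounded Laplacian, it is locally bounded in $C^1$, and hence so is $\log\det u_{i\bar j}$. The interior $C^{2,\alpha}$ estimate of \cite{Wa} and the Schauder estimates finish the proof.
\end{proof}

\subsection{The Monge--Amp\`ere equation}
Suppose $\pi:X\to Y$ is a surjective holomorphic map onto a compact K\"ahler manifold $(Y,\chi)$, and $[\omega_0]-Tc_1(X)=\pi^*[\chi]$. We omit $\pi^*$ from the notation and put $\delta=T-t$. Choose a smooth volume form $\Omega$ on $X$ with $T\,\ric(\Omega)=\omega_0-\chi$. Then \eqref{CM} becomes
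\begin{equation}\label{MA}
\omega_t=\chi+\delta\,\ric(\Omega)+\ddbar\varphi_t=\frac tT\chi+\frac\delta T\omega_0+\ddbar\varphi_t,
\qquad \omega_t^n=\delta^{\,n-\dim Y}e^{\varphi_t/t}\,\Omega .
\end{equation}
Directly from \eqref{CM},
\begin{equation}\label{ricbounds}
-t^{-1}\omega_t\le\ric(\omega_t)\le t^{-1}\omega_0,\qquad R(\omega_t)=t^{-1}(\tr_{\omega_t}\omega_0-n).
\end{equation}

\begin{lemma}[cf. \cite{ZZ,FGS}]\label{basic}
For $t\in[T/2,T)$ we have $|\varphi_t|\le C$, $\omega_t\ge c\chi$ and $\mathrm{diam}(X,\omega_t)\le C$.
\end{lemma}
\begin{proof}
The maximum principle gives $\varphi_t\le C$, and integration of \eqref{MA} gives $\sup\varphi_t\ge-C$. The normalized volume densities are therefore bounded, so $\mathrm{osc}\,\varphi_t\le C$ by the uniform estimate of \cite{DP,EGZ}. By \eqref{CL}, for $A$ large,
$$\Delta(\log\tr_{\omega_t}\chi-A\varphi_t)\ge\tr_{\omega_t}\chi-C.$$
This gives the second claim. The third follows from Theorem \ref{diam}.
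\end{proof}

\subsection{Model metrics}\label{models}
Let $k\ge2$ and $m=n-k$. We use coordinates $(y,z)\in\C^m\times\C^k$. For $s\ge0$, set $\rho_s=(s^k+|z|^2)^{1/2k}$ and
\begin{equation}\label{model}
\hat\omega_s=\ddbar|y|^2+\Big(\rho_s^2-\frac1k\rho_s^{2-2k}|z|^2\Big)\theta+\frac1k\rho_s^{2-2k}\,\ddbar|z|^2 .
\end{equation}
For $z\neq0$ this equals $\ddbar\big(|y|^2+Q(\log|z|^2)\big)$, where $Q'(x)=(s^k+e^x)^{1/k}$. For $s>0$ it is a complete K\"ahler metric on $\C^m\times L$ with Euclidean volume growth. Its volume form is $|z|^{2-2k}$ times a constant multiple of the Euclidean one, and it does not depend on $s$. Moreover,
\begin{equation}\label{modelcomp}
\hat\omega_0=\ddbar(|y|^2+|z|^{2/k}),\qquad \hat\omega_s\le C(\hat\omega_0+s\theta),\qquad \tr_{\hat\omega_0}\theta=(k-1)\rho_0^{-2}.
\end{equation}

The dilations $D_r(y,z)=(ry,r^kz)$ act on $\C^m\times L$, and
$$r^{-2}D_r^*\hat\omega_s=\hat\omega_{s/r^2}.$$
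Given a point $x$, translate it to $y=0$ and rescale with $r=\rho_s(x)$. The rescaled parameter and point satisfy $s^k+|z|^2=1$. They therefore range over a compact set, near which \eqref{model} is a smooth family of metrics. We obtain \emph{rescaled charts} of a fixed size around $x$, in which $r^{-2}\hat\omega_s$ is uniformly equivalent to the Euclidean metric and bounded in every $C^l$. In particular,
$$|Rm(\hat\omega_s)|\le C\rho_s^{-2}.$$
For $x$ in a compact set and $s$ bounded, any fixed smooth form on $\C^m\times L$ is bounded in every $C^l$ in these charts.

\section{A priori estimates}\label{apriori}

In this section we work under the assumptions of Theorem \ref{main}. Fix finitely many holomorphic charts $(y,z)$ of $Y$ in which $Z=\{z=0\}$. Write $W_r=\{|y|^2+|z|^2<r^2\}$, and use the same symbol for the preimage in $X$. We assume that each chart is defined on $W_3$ and that the sets $W_{1/2}$ cover $Z$.

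Define $\tau$ on $Y\setminus Z=X\setminus E$ by $\Omega=e^{-(k-1)\tau}\chi^n$. The Jacobian of $\pi$ vanishes to order $k-1$ along $E$, so in each chart $\tau-\log|z|^2$ extends smoothly across $E$. After scaling $\Omega$ we may assume $\tau\le0$. On $Y\setminus Z$,
\begin{equation}\label{ddtau}
(k-1)\,\ddbar\tau=T^{-1}(\omega_0-\chi)-\ric(\chi).
\end{equation}
Note also that $\omega_0\le Ce^{-\tau}\chi$, and that $\omega_0\ge c\theta$ on $W_2$.

\subsection{Regularized metrics on $Y$}
Fix a smooth convex function $G$ with $G(x)=0$ for $x\le-1$ and $G(x)=x$ for $x\ge1$. For $0<\epsilon<1$, put
$$\ell=\log\epsilon+G(\tau-\log\epsilon),\qquad \vr=e^{\ell/2k}.$$
These functions are smooth on $Y$, and $e^\ell\approx\epsilon+e^\tau$. The properties of $\tau$ give
\begin{equation}\label{ell}
-C\chi\le\ddbar\ell\le Ce^{-\ell}\chi,\qquad |\partial\ell|^2_\chi\le Ce^{-\ell},\qquad |\partial_y\ell|+|\partial_y\bar\partial_y\ell|\le C\ \text{ on }W_2 .
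\end{equation}
By the theorem of Aubin and Yau, there is a K\"ahler metric $\omega=\chi+\ddbar\psi_\epsilon$ on $Y$ with
$$\omega^n=e^{\psi_\epsilon/T-(k-1)\ell}\chi^n .$$
Its Ricci form is
\begin{equation}\label{riceps}
\ric(\omega)=\ric(\chi)+(k-1)\,\ddbar\ell+T^{-1}(\chi-\omega).
\end{equation}

The functions $e^{-(k-1)\ell}$ are bounded below by a positive constant, and are bounded in $L^p$ for $p<k/(k-1)$. Jensen's inequality bounds the mean of $\psi_\epsilon$ from above, and hence also its supremum. Integration of the equation bounds the supremum from below. Ko\l odziej's estimate \cite{Ko} now gives $|\psi_\epsilon|\le C$.

As in Lemma \ref{basic}, inequality \eqref{CL} gives $\omega\ge c\chi$. By \eqref{ell} and \eqref{riceps} we conclude that
\begin{equation}\label{epsbasic}
\omega\ge c\chi,\qquad \omega^n\approx\vr^{-2k(k-1)}\chi^n,\qquad -C\omega\le\ric(\omega)\le C\vr^{-2k}\chi .
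\end{equation}
By Theorem \ref{diam} and volume comparison, balls of radius $r\le1$ in $(Y,\omega)$ have volume $\approx r^{2n}$. The Li--Yau estimate \cite{LY} then bounds the kernel of $e^{\sigma\Delta}$:
\begin{equation}\label{heat}
H_\sigma(q,x)\le C\sigma^{-n}\exp\big(-c\,d_\omega(q,x)^2/\sigma\big),\qquad 0<\sigma\le1 .
\end{equation}

In each chart, let $\check u=|y|^2+(\epsilon+|z|^2)^{1/k}$ and $\check\omega=\ddbar\check u$. On $W_2$ we have
$$\check\omega\approx\ddbar|y|^2+\vr^{2-2k}\,\ddbar|z|^2,\qquad \check\omega^n\approx\omega^n .$$
Our aim is to prove $\omega\approx\check\omega$. We begin with the directions along $Z$.

\begin{lemma}\label{tangential}
On $W_1$ we have $|\partial/\partial y_j|^2_\omega\le C$ for $1\le j\le m$.
\end{lemma}
\begin{proof}
Let $V=\partial/\partial y_j$ and $\zeta=4-|y|^2-|z|^2$. On $W_2$, write $\omega=\ddbar u$ with $|u|\le C$. By \eqref{ell} and \eqref{riceps}, $\ric(V,\bar V)\le C$. Since $\omega\ge c\chi$, we also have $|V|^2\ge c$ and $\Delta\log\zeta\ge-C\zeta^{-2}$. Hence \eqref{VF} gives
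$$\Delta\big(\log|V|^2+2(n-1)\log\zeta-u+\check u\big)\ge\tr_\omega\check\omega-C\zeta^{-2}.$$
At a maximum point of this function, $\tr_\omega\check\omega\le C\zeta^{-2}$. The volume forms are comparable, so $\omega\le C\zeta^{-2(n-1)}\check\omega$ at that point. Thus the maximum is at most $C$.
\end{proof}

\subsection{The second order estimate at time $T$}
Set
$$U=\vr^{2k-2}\,\tr_\chi\omega,\qquad K=\max_YU .$$
Outside the sets $W_{1/2}$ we have $\vr\approx1$ and $\omega\approx\chi$, by \eqref{epsbasic}. On $W_1$, Lemma \ref{tangential} and Hadamard's inequality give $\omega^n\le C(\tr_\chi\omega)^k\chi^n$, so $U\ge c$. The same lemma gives $\omega\le CK\check\omega$, and hence $\omega\ge cK^{1-n}\check\omega$. By \eqref{ell}, $|\partial\vr|_{\check\omega}\le C$. Finally, $\omega\ge c\chi$ implies $\tr_\chi\omega\le C\omega^n/\chi^n$. Altogether, on $Y$,
\begin{equation}\label{crude}
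c\le U\le C\vr^{-2(k-1)^2},\qquad |\partial\vr|_\omega^2\le CK^{n-1}.
\end{equation}

\begin{lemma}\label{spread}
Let $q\in Y$, let $\mu_\sigma=H_\sigma(q,\cdot)\,dV_\omega$ be the heat kernel probability measure, and put $\sigma_0=\vr(q)^2K^{1-n}$. For $0<\sigma\le1$,
$$\int\vr^{-3}\,d\mu_\sigma\le C(\sigma+\sigma_0)^{-3/2},\qquad \int\log\vr\,d\mu_\sigma\ge\frac12\log\sigma-C,$$
where $C$ does not depend on $q$ or $K$.
\end{lemma}
\begin{proof}
Since $2k>3$, both inequalities follow by integrating the distribution estimate
\begin{equation}\label{tail}
\mu_\sigma\{\vr<a\}\le C\Big(\frac{a^2}{\sigma+\sigma_0}\Big)^k,\qquad a>0 .
\end{equation}
To prove it, we may assume that $a$ is small, so that $\{\vr<a\}$ is covered by the sets $W_{1/2}$. In each chart this set lies in $\{|z|\le Ca^k\}$, and $dV_\omega\le C|z|^{2-2k}dV_{\mathrm{Euc}}$. Let $y_*$ be the $y$-coordinate of a point of $\overline{W_{1/2}}$ that is $\chi$-nearest to $q$. Then $d_\omega(q,x)\ge c|y(x)-y_*|$ on $W_{1/2}$. By \eqref{heat}, the chart contributes at most
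$$C\sigma^{-n}\int_{\C^m}e^{-c|y-y_*|^2/\sigma}\,dV_y\int_{|z|\le Ca^k}|z|^{2-2k}\,dV_z\le C\sigma^{-k}a^{2k}.$$
This proves \eqref{tail} when $\sigma\ge\sigma_0$.

Suppose $\sigma<\sigma_0$. If $a\ge\vr(q)/2$, then \eqref{tail} is trivial. Otherwise, by \eqref{crude}, the set $\{\vr<a\}$ has distance at least $c\sqrt{\sigma_0}$ from $q$. The computation above then gains a factor $e^{-c\sigma_0/\sigma}$, and $\sigma^{-k}e^{-c\sigma_0/\sigma}\le C\sigma_0^{-k}$.
\end{proof}

\begin{prop}\label{key}
We have $K\le C$. Consequently $\omega\approx\check\omega$ on each $W_1$.
\end{prop}
\begin{proof}
By \eqref{AY} and \eqref{epsbasic},
\begin{equation}\label{logU}
\Delta\log U\ge(2k-2)\Delta\log\vr-C-C\vr^{-2}U^{-1}.
\end{equation}
Since $\Delta\log\vr\ge-C$, it follows that
\begin{equation}\label{DU}
\Delta U\ge U\Delta\log U\ge-CK-C\vr^{-2}.
\end{equation}

Suppose $K\to\infty$ along a sequence of values of $\epsilon$. Let $q$ be a maximum point of $U$, and use the notation of Lemma \ref{spread}. Fix $\Lambda>1$ and put $\sigma_1=\Lambda\vr(q)^2$. Constants that depend on $\Lambda$ are denoted $C_\Lambda$. With $\gamma=(k-1)^{-2}$, estimate \eqref{crude} and the definition of $\sigma_0$ give
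$$\sigma_1\le C_\Lambda K^{-\gamma},\qquad \int_0^{\sigma_1}\frac{d\sigma}{\sigma+\sigma_0}=\log(1+\Lambda K^{n-1})\le C_\Lambda\log K .$$
In particular $\sigma_1\le1$ eventually. We will use the identity
$$\int f\,d\mu_\sigma-f(q)=\int_0^\sigma\!\!\int\Delta f\,d\mu_{\sigma'}\,d\sigma',\qquad f\in C^\infty(Y).$$

We first show that $U$ is large on most of the heat kernel measure. For $\sigma\le\sigma_1$, \eqref{DU} and Lemma \ref{spread} give
$$\int(K-U)\,d\mu_\sigma\le CK\sigma_1+C_\Lambda\log K .$$
Hence $\mu_\sigma\{U<K/2\}\le C_\Lambda K^{-\gamma/2}$.

Next we bound the last term of \eqref{logU}. Using $U\ge c$ and H\"older's inequality,
$$\int\vr^{-2}U^{-1}d\mu_\sigma\le C\Big(\int\vr^{-3}d\mu_\sigma\Big)^{2/3}\Big(K^{-1}+\mu_\sigma\{U<K/2\}^{1/3}\Big)\le\frac{C_\Lambda K^{-\gamma/6}}{\sigma+\sigma_0}.$$

Finally, we integrate \eqref{logU} and apply the second inequality of Lemma \ref{spread}:
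\begin{align*}
0&\ge\int\log U\,d\mu_{\sigma_1}-\log U(q)\\
&\ge(2k-2)\Big(\int\log\vr\,d\mu_{\sigma_1}-\log\vr(q)\Big)-C\sigma_1-C_\Lambda K^{-\gamma/6}\log K\\
&\ge(k-1)\log\Lambda-C-C_\Lambda K^{-\gamma/6}\log K .
\end{align*}
Letting $K\to\infty$ gives $(k-1)\log\Lambda\le C$, with $C$ independent of $\Lambda$. This is false for large $\Lambda$.
\end{proof}

We now let $\epsilon\to0$. In the next statement, and everywhere after its proof, $\vr$ denotes $e^{\tau/2k}\le1$. Thus $\vr\approx\rho_0$ in the charts.

\begin{corr}\label{timeT}
On $Y\setminus Z$ there are a smooth K\"ahler metric $\omega_T=\chi+\ddbar\varphi_T$ and a smooth function $g$ with the following properties.
\begin{enumerate}
\item $|\varphi_T|\le C$ and $\omega_T^n=e^{\varphi_T/T}\Omega$. Moreover $\omega_T\ge c\chi$, and $\omega_T\approx\hat\omega_0$ on each $W_1$.
\item $T^{-1}g-\Delta_{\omega_T}g=\vr^{-3}$ and $|\ddbar g|_{\omega_T}\le C\vr^{-3}$. There is $C_0\ge1$ with $C_0^{-1}\le\vr g\le C_0$.
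\item $\tr_{\omega_T}\omega_0\ge c\vr^{-2}$, \ $\Delta_{\omega_T}\vr\ge c\vr^{-1}-C$, \ and $|\ddbar\vr|_{\omega_T}\le C\vr^{-1}$.
\end{enumerate}
\end{corr}
\begin{proof}
For $\epsilon>0$, write $\vr_\epsilon=e^{\ell/2k}$ and put
$$g_\epsilon=\int_0^\infty e^{-\sigma/T}e^{\sigma\Delta}(\vr_\epsilon^{-3})\,d\sigma,$$
so that $T^{-1}g_\epsilon-\Delta g_\epsilon=\vr_\epsilon^{-3}$. Lemma \ref{spread} with $K\le C$, together with the maximum principle for $\sigma\ge1$, gives $g_\epsilon\le C\vr_\epsilon^{-1}$. The function $\vr_\epsilon$ is uniformly Lipschitz by \eqref{crude}, and \eqref{heat} gives $\int d_\omega(q,\cdot)\,d\mu_\sigma\le C\sqrt\sigma$. Hence $\mu_\sigma\{\vr_\epsilon\le2\vr_\epsilon(q)\}\ge1/2$ for $\sigma\le c\vr_\epsilon(q)^2$. This gives $g_\epsilon\ge c\vr_\epsilon^{-1}$.

On any compact subset of $Y\setminus Z$ we have $\ell=\tau$ for small $\epsilon$, and then $\ric(\omega)=T^{-1}(\omega_0-\omega)$ there. By Lemma \ref{local} and the Schauder estimates, a subsequence of $(\psi_\epsilon,g_\epsilon)$ converges locally smoothly to a pair $(\varphi_T,g)$. This proves (1).

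In the rescaled charts of Section \ref{models}, Lemma \ref{local} bounds all derivatives of the rescaled metric $\omega_T$. The Schauder estimates in these charts give the Hessian bound in (2). The Hessian bound in (3) holds because $\vr/\vr(x)$ has bounded derivatives in the rescaled chart at $x$.

The first inequality in (3) follows from $\omega_0\ge c\theta$ and \eqref{modelcomp}. The second follows from the first, from \eqref{ddtau}, and from $\Delta\vr\ge\frac{\vr}{2k}\Delta\tau$.
\end{proof}

\subsection{Estimates for the metrics $\omega_t$}
Recall that $s=(k-1)\delta$. We assume that $s$ is small. On $Y\setminus Z$, put $v=\varphi_t-\varphi_T+s\tau$. By \eqref{MA} and \eqref{ddtau}, there is a constant $C_1$ with
\begin{equation}\label{veq}
\omega_t=\omega_T+\delta\,\ric(\chi)+\ddbar v,\qquad \Big|\log\frac{\omega_t^n}{\omega_T^n}-\frac{v-s\tau}{t}\Big|\le C_1s .
\end{equation}
The function $v$ tends to $-\infty$ along $Z$. At its maximum point $\omega_t\le(1+Cs)\omega_T$. Since $\tau\le0$, we obtain
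\begin{equation}\label{vupper}
v\le Cs .
\end{equation}

We now construct a lower barrier. Put $N=4C_0^2$, $B=9kC_0\log N$ and $a=\sqrt{\Lambda s}$, where $\Lambda\ge1$ and $A>1$ will be chosen below. Define
$$b_1=s\Big(2k\log\frac\vr a-\frac{B}{2C_0}-A\Big)\ \text{ on }\{\vr\le Na\},\qquad b_2=s(\vr-Bag-A)\ \text{ on }\{\vr\ge a\}.$$
By Corollary \ref{timeT}(2), for small $s$ we have $b_1>b_2$ on $\{\vr=a\}$ and $b_1<b_2$ on $\{\vr=Na\}$. At each point, let $b$ be the maximum of those $b_i$ that are defined there. Then $b$ is continuous. For each point $x$ there is an index $i$ such that $b_i$ is defined near $x$, satisfies $b_i\le b$ there, and has $b_i(x)=b(x)$. We call such an index \emph{active} at $x$. Set
$$\beta_i=\omega_T+\delta\,\ric(\chi)+\ddbar b_i .$$

\begin{lemma}\label{subsol}
One can fix $A$ and $\Lambda$ so that, for all small $s$, the following hold on the domain of $b_i$:
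$$\beta_i\ge\tfrac12\omega_T,\qquad \beta_i\ge c\,\hat\omega_s\ \text{ on each }W_1,\qquad \log\frac{\beta_i^n}{\omega_T^n}\ge\frac{b_i-s\tau}{t}+C_1s .$$
\end{lemma}
\begin{proof}
On $\{\vr\ge a\}$ we have $sa\vr^{-3}\le\Lambda^{-1}$ and $s\vr^{-1}\le\sqrt s$. Also,
$$|\beta_2-\omega_T|_{\omega_T}\le C(s\vr^{-1}+Bsa\vr^{-3}).$$
So $\beta_2\ge\omega_T/2$ when $\Lambda$ is large and $s$ is small. For small Hermitian matrices $S$ we have $\log\det(I+S)\ge\tr S-C|S|^2$. Since $b_2<0$, we have $b_2/t\le b_2/T$. Corollary \ref{timeT} therefore gives
\begin{align*}
\log\frac{\beta_2^n}{\omega_T^n}-\frac{b_2}t&\ge\Delta_{\omega_T}b_2-\frac{b_2}T-Cs-\frac{CB}{\Lambda}Bsa\vr^{-3}\\
&\ge s\Big(c\vr^{-1}+\frac AT-C\Big)+\Big(1-\frac{CB}\Lambda\Big)Bsa\vr^{-3},
\end{align*}
with $c,C$ independent of $A$ and $\Lambda$. Fix $\Lambda$ so large that the last term is nonnegative. We have $-\tau/t=2k|\log\vr|/t\le c\vr^{-1}+C$, so the third inequality holds for $A$ large. The second follows from \eqref{modelcomp}, because $s\theta\le C\hat\omega_0$ where $\vr\ge a$.

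On $\{\vr\le Na\}$, \eqref{ddtau} gives
$$\beta_1=\omega_T+\frac\delta T(\omega_0-\chi)\ge(1-Cs)\omega_T+\frac\delta T\omega_0 .$$
This implies the first two inequalities. By Corollary \ref{timeT}(3), it also implies
$$\log\frac{\beta_1^n}{\omega_T^n}\ge\log\Big(1+\frac{c}{N^2\Lambda}\Big)-Cs .$$
On the other hand, $b_1-s\tau\le-2ks\log a$, which tends to zero with $s$. The third inequality follows.
\end{proof}

\begin{lemma}\label{C0}
On $Y\setminus Z$ we have $0\le v-b\le Cs$.
\end{lemma}
\begin{proof}
For fixed $t$, the function $v-b$ is bounded, since near $Z$ it differs from $\varphi_t-\varphi_T$ by a constant. For small $\kappa>0$, the function $v-b-\kappa\tau$ therefore attains its minimum at some $x\in Y\setminus Z$. Let $i$ be active at $x$. Then $v-b_i-\kappa\tau$ has a local minimum at $x$. Since $\ddbar\tau\ge-C\omega_T$, we get $\omega_t\ge(1-C\kappa)\beta_i$ at $x$. By \eqref{veq} and Lemma \ref{subsol}, $(v-b)(x)\ge-C\kappa$. As $\tau\le0$, it follows that $v-b-\kappa\tau\ge-C\kappa$ everywhere. Letting $\kappa\to0$ gives $v\ge b$.

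On $\{\vr\ge a\}$ we have $b\ge b_2\ge-Cs$, so the upper bound follows from \eqref{vupper}. On $\{\vr<a\}$,
$$\ddbar(v-b)=\omega_t-\beta_1\ge-\omega_T-Cs\,\omega_0 .$$
In a chart, fix $y$ and let $z$ range over a complex line through the origin. On this line $\omega_T+Cs\,\omega_0\le C\,\ddbar|z|^{2/k}$. So $v-b+C|z|^{2/k}$ is bounded and subharmonic on the part of the punctured line where $\vr<a$, and the puncture is removable. The maximum principle gives $v-b\le Cs+Ca^2\le Cs$.
\end{proof}

\begin{prop}\label{equiv}
For $t$ close to $T$, we have $\omega_t\approx\hat\omega_s$ on each $W_{3/4}$.
\end{prop}
\begin{proof}
We work on $W_1\setminus E$, with the Laplacian and norms of $\omega_t$. Let $S=\tr_{\omega_t}\hat\omega_s$ and $P=\rho_{Ms}^2$, where $M\ge1$ is to be chosen. Then $Ms\le P\le M\rho_s^2$, and
$$0\le\ddbar P\le P^{1-k}\ddbar|z|^2\le C\hat\omega_s,\qquad i\partial P\wedge\bar\partial P\le P^{2-k}\ddbar|z|^2\le CP\hat\omega_s .$$
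Hence $|\Delta P|\le CS$ and $|\partial P|^2\le CPS$, with $C$ independent of $M$.

Put $u=(v-b)/P$ and $u_i=(v-b_i)/P$. Lemma \ref{C0} gives $0\le u\le C/M$, and Lemma \ref{subsol} gives
$$\Delta(v-b_i)=n-\tr_{\omega_t}\beta_i\le n-c_0S$$
for a constant $c_0>0$. Fix $M$ large. At a point where $i$ is active, we obtain
$$P\Delta u_i\le n-c_0S+Cu_iS+C\sqrt{PS}\,|\partial u_i|\le n-\frac{c_0}2S+C_2P|\partial u_i|^2 .$$
At such a point, therefore,
$$\Delta e^{-C_2u_i}\ge(cS-C)/P .$$
On the other hand, \eqref{CL}, \eqref{ricbounds} and the curvature bound for $\hat\omega_s$ give
$$\Delta\log S\ge-C-CS/P .$$

Let $\zeta=1-|y|^2-|z|^2$. By Lemma \ref{basic}, $\Delta\log\zeta\ge-C\zeta^{-2}$. For $A'$ large and $\kappa>0$, consider
$$H=\log S+2\log\zeta+A'e^{-C_2u}+\kappa\log|z|^2 .$$
It attains its maximum at some $x\in W_1\setminus E$. Let $i$ be active at $x$. Then $u\le u_i$ near $x$, with equality at $x$. So $H$ still has a local maximum at $x$ when $u$ is replaced by $u_i$. Since $\log|z|^2$ is plurisubharmonic, at $x$ we have
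$$0\ge(S-C)/P-C\zeta^{-2}.$$
Thus $\zeta^2S\le C$ at $x$, and $H\le C$ everywhere, with $C$ independent of $\kappa$. Letting $\kappa\to0$ gives $\omega_t\ge c\hat\omega_s$ on $W_{3/4}$. The reverse inequality follows from $\omega_t^n\approx\Omega\approx\hat\omega_s^n$.
\end{proof}

\section{K\"ahler metrics on the limit space $\C^m\times L$}\label{limit}

Fix a K\"ahler form $\alpha=(k-1)\theta-\ddbar F$ on $\cp^{k-1}$. We call a K\"ahler metric $\omega$ on $\C^m\times L$ \emph{admissible} if
$$\omega\approx\hat\omega_1,\qquad \ric(\omega)=\alpha,\qquad [\omega|_{\{0\}\times\cp^{k-1}}]=[\theta].$$
Such a metric is complete, has nonnegative Ricci curvature, and has Euclidean volume growth. The metrics $\lambda^{-2}D_\lambda^*\omega$ are uniformly equivalent to $\hat\omega_{\lambda^{-2}}$ and have Ricci form $\alpha$. By Lemma \ref{local}, every sequence $\lambda\to\infty$ has a subsequence along which they converge locally smoothly on $\{z\ne0\}$. We call a limit $\omega_C$ a \emph{blow-down}. It satisfies $\omega_C\approx\hat\omega_0$ and $\ric(\omega_C)=\alpha$.

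\subsection{Splitting of the flat factor}
The use of bounded subharmonic functions in the next proof follows the Liouville theorems of \cite{He,LLZ}.

\begin{prop}\label{split}
Every admissible metric is the sum of a constant K\"ahler form on $\C^m$ and an admissible metric on $L$.
\end{prop}
\begin{proof}
Let $\phi$ be a constant linear combination of the $dy_j$, and let $V$ be a constant linear combination of the $\partial/\partial y_j$. We have $\ric\ge0$ and $\ric(V,\cdot)=0$. By the Bochner formulas, $|\phi|^2_\omega$ and $|V|^2_\omega$ are subharmonic, and both are bounded.

On a complete manifold with $\ric\ge0$, the averages of a bounded subharmonic function over large concentric balls converge to its supremum (\cite{Li1}). Hence, for a blow-down $\omega_C$,
\begin{equation}\label{sups}
|\phi|^2_{\omega_C}\equiv\sup|\phi|^2_\omega,\qquad |V|^2_{\omega_C}\equiv\sup|V|^2_\omega .
\end{equation}

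By the Bochner formula again, each $dy_j$ is $\omega_C$-parallel. The $(1,0)$ vector field $V_j$ dual to $d\bar y_j$ is parallel as well, so it is holomorphic and has constant length. Since $\omega_C\approx\hat\omega_0$, its $z$-components are $O(|z|^{1-1/k})$. They extend holomorphically across $\{z=0\}$, and they vanish by Liouville's theorem. So the $V_j$ span the $y$-directions, which are therefore $\omega_C$-orthogonal to the $z$-directions.

Let $\omega_\flat$ be the restriction of $\omega_C$ to the $y$-directions. By \eqref{sups}, it is a constant K\"ahler form on $\C^m$, and for all $\phi$ and $V$,
$$|\phi|_\omega\le|\phi|_{\omega_\flat},\qquad |V|_\omega\le|V|_{\omega_\flat}.$$
The first inequality says that $\omega-\omega_\flat\ge0$. The second then says that every $V$ lies in the kernel of $\omega-\omega_\flat$. This form is closed, so it is pulled back from $L$.
\end{proof}

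\subsection{The tangent cone at infinity}
For the rest of this section, $m=0$. If $\omega$ is admissible, then $\log(\omega^k/\hat\omega_1^k)-F$ is bounded and pluriharmonic, hence constant. The dilation $z\mapsto cz$ multiplies $\hat\omega_1^k$ by $|c|^2$. After a dilation we may therefore assume that $\omega$ is \emph{normalized}:
$$\omega^k=e^F\hat\omega_1^k .$$

\begin{lemma}\label{cone}
All blow-downs of all normalized admissible metrics coincide. They equal $\omega_C=\ddbar\Phi$, where $\Phi=(|z|^2e^\psi)^{1/k}$, and $\eta=\theta+\ddbar\psi$ is a K\"ahler metric on $\cp^{k-1}$ with $\ric(\eta)=\eta+\alpha$.
\end{lemma}
\begin{proof}
Let $\omega_C$ be a blow-down. By the uniform equivalence with the model metrics, the completion of $(\C^k\setminus\{0\},\omega_C)$ adds only the origin, and it is a tangent cone at infinity of $(L,\omega)$. For manifolds with $\ric\ge0$ and Euclidean volume growth, such tangent cones are metric cones (\cite{CC}). Here the vertex is the origin.

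Let $r$ be the distance to the origin. On the smooth part, $r^2$ is then smooth and its Hessian is twice the metric. Thus a constant multiple $\Phi$ of $r^2$ satisfies
$$\omega_C=\ddbar\Phi,\qquad |\partial\Phi|^2=\Phi,\qquad \Phi\approx|z|^{2/k}.$$
Moreover $\xi=\nabla^{1,0}\Phi$ is holomorphic and lies in the kernel of $\ric(\omega_C)=\alpha$.

Since $\alpha$ is positive on $\cp^{k-1}$, the field $\xi$ is tangent to the fibers of $\C^k\setminus\{0\}\to\cp^{k-1}$. Hence $\xi=h\sum z_j\partial/\partial z_j$ with $h$ holomorphic. Comparing lengths gives $|h|\approx1$, so $h$ is constant. Now integrate $\xi\Phi=\Phi$ along the fibers. As $\Phi$ is real, single valued and comparable to $|z|^{2/k}$, we find that $h=k$ and $\Phi^k=|z|^2e^\psi$ with $\psi\in C^\infty(\cp^{k-1})$. Therefore
$$\omega_C=\Phi\big(k^{-1}\eta+i\partial\log\Phi\wedge\bar\partial\log\Phi\big),\qquad \eta=\theta+\ddbar\psi>0 .$$
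The normalization $\omega_C^k=e^F\hat\omega_0^k$ becomes
\begin{equation}\label{aubin}
\eta^{k-1}=e^{F-\psi}\theta^{k-1}.
\end{equation}
This implies $\ric(\eta)=\eta+\alpha$. In other words, $k\eta\in c_1(\cp^{k-1})$ solves Aubin's continuity equation with parameter $1/k<1$ and background metric $\frac k{k-1}\alpha$. Such a solution is unique by Bando and Mabuchi \cite{BM}. Finally, \eqref{aubin} determines $\psi$ from $\eta$.
\end{proof}

Let $\mathcal P$ be the space of real affine functions on $\C^k$. The next lemma is of the same kind as those used for Calabi--Yau cones in \cite{CH,HS}.

\begin{lemma}\label{harmonic}
There is $\epsilon_0>0$ such that every real harmonic function on $(\C^k\setminus\{0\},\omega_C)$ which is homogeneous of degree $d\in[0,2+\epsilon_0]$ in $r$ belongs to $\mathcal P$.
\end{lemma}
\begin{proof}
The possible degrees form a discrete set, so it suffices to treat $0\le d\le2$. Decompose the function under the isometric action $z\mapsto e^{i\vartheta}z$. Up to complex conjugation, each component has the form $\Phi^\nu f$, where $f(\lambda z)=\lambda^jf(z)$ for $\lambda\in\C^*$, the integer $j$ is nonnegative, and $d=2\nu+kj$.

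View $f$ as a smooth section of $\mathcal O(j)$. Let $\Box=\bar\partial^*\bar\partial\ge0$ be defined by $\eta$ and the Hermitian metric $\Phi^{-kj}$. We have $\Delta\Phi=k$, $\xi f=kjf$, $\bar\xi f=0$ and $\Delta f=-k\Phi^{-1}\Box f$. So harmonicity is equivalent to
$$k\,\Box f=\nu(\nu+k-1+kj)f .$$
Since $d\ge0$, the factor $\nu+k-1+kj$ is positive. Hence $\nu\ge0$ if $f\neq0$.

If $j\ge1$, then $d\le2$ forces $k=2$, $j=1$ and $\nu=0$. In this case $f$ is holomorphic, hence linear. If $j=0$ and $0<\nu\le1$, then $\Box$ has an eigenvalue in $(0,1]$ on functions. This is impossible by the K\"ahler form of the Lichnerowicz estimate, since $\ric(\eta)>\eta$. If $j=\nu=0$, then $f$ is constant.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{unique}
There is at most one normalized admissible metric on $L$.
\end{prop}
\begin{proof}
Let $\omega$ and $\omega'$ be two such metrics. They are cohomologous and $H^1(L,\mathcal O)=0$, so $\omega'-\omega=\ddbar w$ for some $w\in C^\infty(L)$.

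We first control the growth of $w$. Let $w_0$ be a smooth function on $\C^k$ which equals $w$ for $|z|\ge1$. Then $|\ddbar w_0|_{\mathrm{Euc}}\le C(1+|z|)^{2/k-2}$. There is a function $w_1$ with the same Euclidean Laplacian as $w_0$ and
$$|w_1|\le C(1+|z|)^{2/k}\log(2+|z|).$$
Indeed, take the Newton potential, and for sources outside the unit ball subtract from the kernel its Taylor polynomial at $z=0$, of degree $1$ if $k=2$ and of degree $0$ if $k\ge3$.

The derivatives $\partial_i\bar\partial_j(w_0-w_1)$ are harmonic. Average them against a radial mollifier of large radius, and move the derivatives of $w_1$ onto the mollifier. The averages tend to zero with the inverse radius, so these derivatives vanish. Subtracting the pluriharmonic function $w_0-w_1$ from $w$, we may assume
\begin{equation}\label{growth}
|w|\le C\rho_1^2\log(2\rho_1).
\end{equation}

Since $\omega^k=\omega'^k$, the function $w$ solves the linear elliptic equation
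\begin{equation}\label{linear}
\ddbar w\wedge\sum_{j=0}^{k-1}\omega^j\wedge\omega'^{\,k-1-j}=0 .
\end{equation}
So does every element of $\mathcal P$. Suppose that $w\notin\mathcal P$, and put
$$L_\lambda=\{|z|\le\lambda^k\}\subset L,\qquad \mathcal N(\lambda)=\min_{h\in\mathcal P}\sup_{L_\lambda}|w-h| .$$
Then $\mathcal N(\lambda)>0$ for large $\lambda$, and $\lambda^{-2-\epsilon_0}\mathcal N(\lambda)\to0$ by \eqref{growth}. We can therefore choose $\lambda_j\to\infty$ such that
$$\mathcal N(\lambda\lambda_j)\le2\lambda^{2+\epsilon_0}\mathcal N(\lambda_j)\qquad\text{for all }\lambda\ge1 .$$
Let $h_j$ attain the minimum at $\lambda_j$, and set $\tilde w_j=(w-h_j)\circ D_{\lambda_j}/\mathcal N(\lambda_j)$.

On $L_1$, both the supremum norm of $\tilde w_j$ and its distance from $\mathcal P$ equal $1$. On $L_\lambda$, its distance from $\mathcal P$ is at most $2\lambda^{2+\epsilon_0}$. As $\mathcal P$ is finite dimensional, the $\tilde w_j$ are uniformly bounded on each $L_\lambda$. By Lemma \ref{cone}, the rescaled equations \eqref{linear} converge to the Laplace equation of $\omega_C$. So a subsequence of $\tilde w_j$ converges locally smoothly on $\C^k\setminus\{0\}$ to an $\omega_C$-harmonic function $\tilde w$. This function is bounded near the origin and satisfies the same bound on its distance from $\mathcal P$.

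Expand $\tilde w$ in an orthonormal eigenbasis of the link of the cone, chosen to contain a basis for the restrictions of $\mathcal P$. By Lemma \ref{harmonic} and boundedness near the origin, the coefficient of any other basis element is a multiple of $r^d$ with $d>2+\epsilon_0$. It is also $O(r^{2+\epsilon_0})$ as $r\to\infty$, so it vanishes. Hence $\tilde w\in\mathcal P$. The maximum principle for \eqref{linear} now gives
$$1\le\sup_{L_1}|\tilde w_j-\tilde w|=\sup_{\partial L_1}|\tilde w_j-\tilde w|\to0,$$
a contradiction. Thus $w\in\mathcal P$ and $\omega=\omega'$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Away from any fixed neighborhood of $E$, Lemma \ref{basic} and \eqref{MA} give $\omega_t\approx\omega_0$. The curvature is bounded there by Lemma \ref{local}.

Let $x\in W_{1/2}$ and $r=\rho_s(x)$. By Proposition \ref{equiv}, the metric $\tilde\omega=r^{-2}\omega_t$ is uniformly equivalent to the Euclidean metric in the rescaled chart at $x$. It satisfies
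$$\ric(\tilde\omega)=t^{-1}\omega_0-t^{-1}r^2\tilde\omega,$$
and $\omega_0$ is bounded in every $C^l$ in this chart. Lemma \ref{local} gives, for all $l\ge0$,
$$|\nabla^lRm(\omega_t)|\le C_l\,\rho_s^{-2-l}\le C_l\,s^{-1-l/2}\qquad\text{on }W_{1/2}.$$
On $E$ we have $\tr_{\omega_t}\omega_0\ge c\,\tr_{\hat\omega_s}\theta\ge c/s$. By \eqref{ricbounds}, $R(\omega_t)\ge c/s$ on $E$ for small $s$. This proves (1).

For (2), we may assume that one of the charts is centered at $\pi(p)$. Restricting \eqref{ddtau} and \eqref{MA} to the fiber through $p$ shows that $\alpha\in(k-1)[\theta]$ and that $\omega_t$ restricts to the class $s[\theta]$. The metrics
$$\tilde\omega_t=s^{-1}D_{\sqrt s}^*\,\omega_t$$
are defined on an exhaustion of $\C^m\times L$, and they are uniformly equivalent to $\hat\omega_1$. As $s\to0$, the maps $D_{\sqrt s}$ converge locally smoothly to the projection onto $\{0\}\times\cp^{k-1}$. Hence
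$$\ric(\tilde\omega_t)=t^{-1}\big(D_{\sqrt s}^*\,\omega_0-s\,\tilde\omega_t\big)\to\alpha .$$
By Lemma \ref{local}, every sequence $t\to T$ has a subsequence along which $\tilde\omega_t$ converges locally smoothly to an admissible metric. By Proposition \ref{split}, the limit is the product of a flat metric and an admissible metric on $L$. In particular $\omega_\alpha$ exists, and by Proposition \ref{unique} it is unique up to dilations.

Any two subsequential limits therefore differ by a linear map of $\C^m$ and a dilation of $L$. Both maps fix $p$, so the whole family converges in the pointed Cheeger--Gromov sense. \qed

\section{Proof of Theorem \ref{surfaces}}\label{proofsurf}

The class $[\omega_0]-Tc_1(X)$ is also the limiting class of the K\"ahler--Ricci flow starting at $\omega_0$. On a surface it is known to be $\pi^*[\chi]$, where $\pi$ is a holomorphic map with connected fibers onto a compact K\"ahler manifold $(Y,\chi)$, and one of the following holds (see \cite{SW,TZ,CCHZ}).
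\begin{enumerate}
\item $\pi$ is the blow-up of a surface at finitely many distinct points.
\item $Y$ is a point.
\item $Y$ is a curve. Each fiber is reduced, and is either a smooth rational curve or the union of two $(-1)$-curves meeting transversally at one point.
\end{enumerate}
Case (1) is of Type I by Theorem \ref{main}. In case (2), the metrics $\omega_t/(T-t)$ converge smoothly to a K\"ahler metric (see \cite[Section 1]{ZZ}), so the singularity is again of Type I.

Consider case (3). Let $y$ be a local coordinate on $Y$, let $X_y$ be the fiber over $y$, and put $f=\tr_{\omega_t}\chi$. By Lemma \ref{basic}, $f\le C$ and
\begin{equation}\label{fiber}
\omega_t\wedge\chi=\tfrac12f\,\omega_t^2\approx\delta f\,\Omega .
\end{equation}

\subsection{Fibrations without singular fibers}
Locally over $Y$, the surface is $\{|y|<2\}\times\cp^1$. Put $V=\partial/\partial y$, $\zeta=1-|y|^2$ and $\beta=\frac tT\chi+\frac\delta T\omega_0$. Then $\beta^2\approx\delta\,\Omega\approx\omega_t^2$. By \eqref{VF}, \eqref{ricbounds} and Lemma \ref{basic}, on $\{|y|<1\}$ we have
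$$\Delta\big(\log|V|^2+2\log\zeta-\varphi_t\big)\ge\tr_{\omega_t}\beta-C\zeta^{-2}.$$
As in Lemma \ref{tangential}, the maximum principle gives $|V|^2_{\omega_t}\le C$ for $|y|\le1/2$.

By \eqref{fiber}, $\omega_t|_{X_y}\le C\delta\,\omega_0|_{X_y}$. Hence $\omega_t\le C\beta$, and comparison of the volume forms gives $\omega_t\approx\beta$. Apply Lemma \ref{local} to $\delta^{-1}\omega_t$, using the coordinate $y/\sqrt\delta$ on the base. This gives $|Rm(\omega_t)|\le C/\delta$.

\subsection{Singular fibers}
Suppose $X_0$ is singular. Near its node there are coordinates with $y=x_1x_2$. Let $\Omega/\chi$ be the area form on the fibers whose wedge product with $\chi$ is $\Omega$. On the neck $\{|y|\le|x_1|\le1\}$ of $X_y$ it is comparable to $i\,dx_1\wedge d\bar x_1/|x_1|^2$, and elsewhere it is comparable to $\omega_0|_{X_y}$. The neck is thus comparable to a flat cylinder of length $|\log|y||$. The same logarithm occurs at nodal fibers of collapsing K3 surfaces (\cite{GW}).

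For small $y\ne0$, \eqref{fiber} gives
\begin{equation}\label{fiberdiam}
\mathrm{diam}(X_y,\omega_t)\le C\sqrt\delta\,\big|\log|y|\big| .
\end{equation}
Each fiber has $\omega_t$-area equal to a fixed multiple of $\delta$. Let $\Sigma$ be a measurable subset of a small disc about $y=0$, with Euclidean area $|\Sigma|$. Integration over the fibers gives
\begin{equation}\label{fubini}
\int_{\pi^{-1}(\Sigma)}f\,\omega_t^2\le C\delta|\Sigma|,\qquad \vol\big(\pi^{-1}(\Sigma)\big)\ge c\,\delta\int_\Sigma\big|\log|y|\big|\,dV_y .
\end{equation}

Let $q\in X_0$ and $r=\delta^{1/4}$, and let $B_r$ be the $\omega_t$-ball of radius $r$ about $q$. The total volume is comparable to $\delta$ and the diameter is bounded. By \eqref{ricbounds} and volume comparison,
$$\vol(B_{2r})\le C\,\vol(B_r),\qquad \vol(B_r)\ge c\,\delta r^4=c\,\delta^2 .$$
Put $\Sigma=\pi(B_r)\cap\{|y|\ge\delta^2\}$. Since $\omega_t\ge c\chi$, we have $|y|\le Cr$ on $\Sigma$. For small $\delta$, \eqref{fiberdiam} shows that the fibers over $\Sigma$ have diameter less than $r$. So $\pi^{-1}(\Sigma)\subset B_{2r}$, and \eqref{fubini} gives
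$$\delta\,|\log\delta|\,|\Sigma|\le C\,\vol(B_r).$$
Using \eqref{fubini} once more,
$$\int_{B_r}f\,\omega_t^2\le C\delta\,(|\Sigma|+\delta^4)\le\frac{C\,\vol(B_r)}{|\log\delta|}.$$

By \eqref{CL} and the bound $f\le C$, we have $\Delta f\ge-Cf$. The mean value inequality for nonnegative subsolutions under a lower Ricci bound (\cite{Li2}) therefore gives
$$f(q)\le\frac{C}{\vol(B_r)}\int_{B_r}f\,\omega_t^2\le\frac{C}{|\log\delta|}.$$
If $q$ is a smooth point of $X_0$, then \eqref{fiber} yields
$$\omega_t|_{T_qX_0}\le \frac{C_q\,\delta}{|\log\delta|}\,\omega_0|_{T_qX_0}.$$
Hence $\tr_{\omega_t}\omega_0(q)\ge C_q^{-1}|\log\delta|/\delta$. By \eqref{ricbounds}, $R(\omega_t)(q)\ge c_q|\log\delta|/\delta$ for small $\delta$. In particular the singularity is of Type II. \qed

\end{document}
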